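\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\title{Nilpotent Orbit Closures, Induced Modules and Quantization for $g\ell(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the closure of the orbit of an even nilpotent element of $\g=g\ell(m|n)$ under the supergroup $GL(m|n)$. For every orbit we determine which of Serre's conditions hold on $X$. In particular we classify the closures which are normal and those which are Cohen--Macaulay. We show that $X$ is a flat degeneration of semisimple orbits of the same superdimension, and is quantized by the annihilators of all the corresponding parabolically induced modules, exactly when the nilpotent element lies in one factor of $\g_0$. We also exhibit an orbit closure which is not quantized by any ideal of $U(\g)$.
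\end{abstract}

\section{Introduction}

Three theorems connect the nilpotent orbits of $g\ell(m)$ with the primitive ideals of its enveloping algebra. Every orbit closure is normal and Cohen--Macaulay [KP]. Its coordinate ring has the same multiplicities as that of a semisimple orbit in the same sheet [BK]. Its ideal is the associated graded ideal of the annihilator of any module induced from a character of a suitable parabolic subalgebra [BB]. The purpose of this paper is to find the exact extent to which these theorems hold for the Lie superalgebra $\g=g\ell(m|n)$.

The orbits of even nilpotent elements under a supergroup, and their closures, were considered by Musson [M]. He identified the odd dimension of an orbit with the rank of a certain Clifford algebra, and computed it. He also showed that the modules induced from characters of a {\it good} parabolic have primitive annihilators, and have the least multiplicity that the Clifford algebra allows. It was proposed in [M] to regard these modules as quantizations. The orbits themselves are smooth superschemes [MZ], [MT], and their deformation quantizations are studied in [X]. We are not aware of earlier results on the singularities of their closures.

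Let $x=(x_0,x_1)\in g\ell(m)\times g\ell(n)$ be nonzero and nilpotent, and let $X$ be the closure of its orbit under $GL(m|n)$. We call $x$ {\it pure} if $x_0=0$ or $x_1=0$, and {\it mixed} otherwise. Our first main result, Theorem \ref{A}, is as follows. If $x$ is mixed, then $X$ is never normal. If $x_1=0$ and $x_0$ has $e$ Jordan blocks of size one, then $X$ is Cohen--Macaulay for $n\le e+1$, while for $n\ge e+2$ it satisfies Serre's condition $S_{e+1}$ but not $S_{e+2}$. Thus for $m,n\geq 2$ even the closure of the regular orbit fails to be normal.

The second main result, Theorem \ref{B}, says that the other two classical theorems hold if and only if $x$ is pure. In that case they hold whether or not $X$ is normal, and every one of Musson's primitive ideals quantizes $X$. For mixed $x$ one might hope that a special choice of ideal would succeed. Theorem \ref{C} shows that already for $g\ell(2|4)$ there may be no such ideal.

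The results on mixed orbits come from one observation. Let $2d$ be the odd dimension of the orbit. The functions of the largest possible weight for the center of $\g_0$ are the sections of a line bundle. A polynomial of this weight has degree at least $d$. On the other hand we construct sections of degree
\[ d-\sum_{j,k}\binom{\min(\mu_j,\nu_k)}{2}, \]
where $\mu,\nu$ are the Jordan types of $x_0,x_1$. For pure orbits we use the quiver of Kraft and Procesi with odd variables added at one vertex, together with Van den Bergh's theorem on modules of covariants [V]. Quiver varieties with odd framing also occur in [CSYZ]. The inequality that we verify in order to apply [V] is a variant of the one used by Gaiotto and Witten [GW] to recognize good quivers.

We treat only $g\ell(m|n)$. The argument for mixed orbits depends on its $\mathbb Z$-grading, and the orthosymplectic and exceptional cases remain open. We also do not classify the mixed closures which admit some quantization.

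The paper is organized as follows. Section 2 contains preliminaries. The functions of top weight are studied in Section 3, and pure orbits in Section 4. The classification by Serre's conditions is proved in Section 5. Section 6 concerns induced modules and ideals of $U(\g)$.

\section{Preliminaries}

\subsection{Notation.}
We work over $\C$. Let $V=V_0\oplus V_1$ have dimension $(m|n)$, and put $G=GL(V)$, $\g=g\ell(V)$ and $G_0=GL(V_0)\times GL(V_1)$. We have $\g_1=\g_+\oplus\g_-$, where $\g_+=\Hom(V_1,V_0)$ and $\g_-=\Hom(V_0,V_1)$.

The algebra $\C[\g]=S(\g^*)$ is graded by giving all linear functions degree one. We identify it with $S(\g)$ by the supertrace form. We give $U(\g)$ the usual PBW filtration, so that $\gr U(\g)=\C[\g]$. This is not the filtration used in [M] to obtain Clifford algebras. When we compare $G_0$-modules we ignore parity.

\subsection{Orbits and their closures.}
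For $y\in\g_0$, let $I(y)$ be the kernel of the map $\C[\g]\to\C[G]$ induced by the orbit map. This is the largest $G$-stable ideal which vanishes at $y$. Put $A(y)=\C[\g]/I(y)$. As in [M, Section 6], the {\it orbit closure} is $X(y)=\operatorname{Spec}A(y)$.

Let $O(y)=G/G_y$, where $G_y$ is the stabilizer of $y$. Then $A(y)$ is a subalgebra of the algebra $\C[O(y)]$ of global functions on $O(y)$. Let $\cN$ be the sheaf of ideals on $O(y)$ generated by the odd functions. Let $\cE=\cE_+\oplus\cE_-$ be the vector bundle on $G_0y$ whose fiber at $z$ is $[\g_+,z]\oplus[\g_-,z]$.

\begin{lemma}\label{orbit}
(a) The underlying variety of $O(y)$ is $G_0y$, and $\cN^j/\cN^{j+1}\cong\wedge^j\cE^*$.\\
(b) $O(y)$ is a dense open subsuperscheme of $X(y)$. If $G_0y$ is closed, then $A(y)=\C[O(y)]$.
\end{lemma}
\pf By [MT], $O(y)$ is a superscheme with underlying variety $G_0y$. Its structure sheaf is locally the exterior algebra of the homogeneous bundle with fiber $(\g_1/\g_1^y)^*$. Since $\g_1/\g_1^y\cong[\g_1,y]$, this gives (a).

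Now remove the boundary of $G_0y$ from $\g_0$. Over the remaining open set, the map from functions on $\g$ to functions on $O(y)$ is surjective modulo $\cN$. The odd linear functions generate $\cN/\cN^2$, because $\cE$ is a subbundle of the trivial bundle with fiber $\g_1$. As $\cN$ is nilpotent, the map is surjective. Hence $O(y)\to\g$ is an immersion, and $X(y)$ is its schematic closure. \eop

\subsection{Partitions.}
From now on $x=(x_0,x_1)\in g\ell(V_0)\times g\ell(V_1)$ is a nonzero nilpotent element, with Jordan types $\mu$ and $\nu$. We write $\cO=G_0x=\cO_\mu\times\cO_\nu$. Let $(r_1,r_2,\dots)$ and $(s_1,s_2,\dots)$ be the partitions dual to $\mu$ and $\nu$. Put
\[ m_i=\operatorname{rank}x_0^i=\sum_{j>i}r_j,\qquad n_i=\operatorname{rank}x_1^i=\sum_{j>i}s_j. \]
By [M, Sections 2.4 and 3.2], both $[\g_+,x]$ and $[\g_-,x]$ have dimension
\[ d=\sum_{j,k}\bigl(\mu_j\nu_k-\min(\mu_j,\nu_k)\bigr)=mn-\sum_i r_is_i . \]
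Thus the invariant $k(\cO)$ of [M] equals $2d$. Since $\cO$ is stable under dilations, $I(x)$ is homogeneous and $\C[O(x)]$ is graded.

\subsection{Depth.}\label{depth}
The algebra $A(x)$ is a finitely generated module over the subalgebra $\C[\g_0]$ of $\C[\g]$, with support $\overline\cO$. We say that $X(x)$ satisfies $S_k$ if
\[ \operatorname{depth}A(x)_{\mathfrak q}\ge\min(k,\dim A(x)_{\mathfrak q}) \]
for all primes $\mathfrak q$ in the support. We say that $X(x)$ is {\it Cohen--Macaulay} if this holds for all $k$. Using the even part of $A(x)$ in place of $\C[\g_0]$ gives the same notions.

We call $X(x)$ {\it normal} if $A(x)=\C[O(x)]$. By Lemma \ref{orbit}, $A(x)$ is Cohen--Macaulay along $\cO$, and the boundary of $\cO$ has codimension at least two. So $X(x)$ is normal if and only if it satisfies $S_2$. For $n=0$ this is the usual notion.

\subsection{Modules of covariants.}\label{vdb}
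We use the following case of Van den Bergh's theorem [V], see also [SV, Section 4.4]. Let a connected reductive group $H$ act linearly on a space $R_0$ with weights $\pm\beta_1,\dots,\pm\beta_t$. Assume that some point has a closed orbit and a finite stabilizer. Let $2\rho$ be the sum of the positive roots. Let $U$ be a finite dimensional $H$-module such that
\begin{equation}\label{critical}
|\langle\lambda,\kappa+2\rho\rangle|<\sum_i|\langle\lambda,\beta_i\rangle|
\end{equation}
for every weight $\kappa$ of $U$ or $U^*$ and every real coweight $\lambda\ne0$. Then $(\C[R_0]\otimes U)^H$ is a maximal Cohen--Macaulay $\C[R_0]^H$-module, or zero. Indeed, (\ref{critical}) says that $\kappa+2\rho=\sum a_i\beta_i$ with $|a_i|<1$, so the highest weights are strongly critical in the sense of [V].

\section{Functions of Top Weight}

\subsection{}
Let $T$ be the one-parameter subgroup of $G_0$ which acts by scalars on $V_0$ and trivially on $V_1$. It defines a second grading on $\C[\g]$, by {\it weight}. We normalize this so that the linear functions on $\g_\pm$ have weight $\pm1$. A superscript $[d]$ denotes the part of weight $d$.

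Let $y\in\g_0$ satisfy $\dim[\g_+,y]=d$, and put $\cL=(\wedge^d\cE_+)^*$. Let $\omega_y$ span $\wedge^d[\g_+,y]$, and let $\chi_y$ be the character by which the stabilizer $G_{0,y}$ acts on $\omega_y$. For a $G_0$-module $W$, let $W^{\chi_y}$ be the space of eigenvectors for $G_{0,y}$ with this character.

\begin{lemma}\label{top}
(a) $\C[O(y)]^{[d]}=H^0(G_0y,\cL)$.\\
(b) $A(y)^{[d]}$ is the $\C[\g_0]$-submodule generated by the image of $\wedge^d\g_+^*$.\\
(c) If $\dim W<\infty$, then $\Hom_{G_0}(W^*,H^0(G_0y,\cL))\cong W^{\chi_y}$.
\end{lemma}
\pf Since $T$ acts trivially on $G_0y$, the structure sheaf of $O(y)$ is graded by weight. The summand $\wedge^a\cE_+^*\otimes\wedge^b\cE_-^*$ of $\cN^{a+b}/\cN^{a+b+1}$ has weight $a-b$. This equals $d$ only for $(a,b)=(d,0)$, and (a) follows. It also follows that $\cN^{d+1}$ has no part of weight $d$. So a monomial of weight $d$ vanishes on $O(y)$ if it involves a linear function on $\g_-$, which gives (b).

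Part (c) is Frobenius reciprocity. The vector $v\in W^{\chi_y}$ corresponds to the map $\phi\mapsto f_\phi$, where $f_\phi(gy)(g\omega_y)=\phi(gv)$. \eop

\subsection{}
Now take $y=x$, and write $\omega,\chi$ for $\omega_x,\chi_x$. Fix Jordan bases for $x_0$ and $x_1$. Let $\gamma$ be the cocharacter of $G_0$ given by the corresponding $s\ell(2)$-triple. It has weights $p-1,p-3,\dots,1-p$ on a block of size $p$, and $\gamma(t)x=t^2x$. It normalizes $G_{0,x}$ and preserves $W^\chi$.

\begin{lemma}\label{degree}
If $v\in W^\chi$ has $\gamma$-weight $w$, then the sections $f_\phi$ are homogeneous of degree $(d+w)/2$ in $\C[O(x)]$.
\end{lemma}
\pf On a simple $s\ell(2)$-module of dimension $p$, the image of the raising operator has dimension $p-1$, and its weights add up to $p-1$. Hence $\gamma(t)\omega=t^d\omega$, and
\[ f_\phi(t^2gx)(g\omega)=t^{-d}f_\phi(g\gamma(t)x)(g\gamma(t)\omega)=t^{w-d}f_\phi(gx)(g\omega). \]
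The $d$ odd variables contribute $d$ to the degree. So a section $f$ has degree $D$ exactly when $f(tz)=t^{D-d}f(z)$ as linear forms on $\wedge^d[\g_+,z]$. The result follows. \eop

\subsection{}\label{W}
Define a $G_0$-module and an integer by
\[ W=\bigotimes_k\bigl(\wedge^{m_{\nu_k}}V_0\otimes(\det V_0)^{\nu_k-1}\bigr)\otimes\bigotimes_j\bigl(\wedge^{n_{\mu_j}}V_1^*\otimes(\det V_1^*)^{\mu_j-1}\bigr), \]
\[ N=\sum_{j,k}\binom{\min(\mu_j,\nu_k)}2 . \]
Here $j$ and $k$ run over the nonzero parts of $\mu$ and $\nu$. Note that $N>0$ if and only if $x$ is mixed.

\begin{proposition}\label{hidden}
The space $W^\chi$ is nonzero, and its largest $\gamma$-weight is $d-2N$. If $x$ is mixed, then
\[ \Hom_{G_0}(W^*,\C[O(x)])\ne0\quad\mbox{and}\quad\Hom_{G_0}(W^*,A(x))=0 . \]
\end{proposition}
\pf Put $q_{jk}=\min(\mu_j,\nu_k)$. The group $G_{0,x}$ is connected. It has a maximal torus which multiplies the $j$th block of $V_0$ by $a_j$ and the $k$th block of $V_1$ by $b_k$. On this torus
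\[ \chi=\prod_{j,k}(a_j/b_k)^{\mu_j\nu_k-q_{jk}} . \]

In the factor of $W$ indexed by $k$, take the exterior product of a basis of the image of $x_0^{\nu_k}$. In the factor indexed by $j$, do the same for the image of $x_1^{\mu_j}$ acting on $V_1^*$. The tensor product $v$ of these vectors is an eigenvector for $G_{0,x}$. The exponent of $a_j$ in its character is $\sum_k(\mu_j-q_{jk}+\mu_j(\nu_k-1))$, and the calculation for $b_k$ is similar. So $v\in W^\chi$. Since $\mu_j\nu_k=q_{jk}(\mu_j+\nu_k-q_{jk})$, the $\gamma$-weight of $v$ is
\[ \sum_{j,k}q_{jk}(\mu_j-q_{jk})+\sum_{j,k}q_{jk}(\nu_k-q_{jk})=d-2N . \]

To see that this weight is the largest, consider a monomial in the Jordan bases on which the torus acts by $\chi$. Suppose that its factor indexed by $k$ omits $p_{jk}$ of the basis vectors of the $j$th block of $V_0$. Then $0\le p_{jk}\le\mu_j$. The matrices $(p_{jk})$ and $(q_{jk})$ have the same sums over $j$, by the choice of exterior powers. They have the same sums over $k$, by the condition on the torus. Therefore
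\[ \sum p_{jk}\mu_j=\sum q_{jk}\mu_j,\qquad\sum p_{jk}\nu_k=\sum q_{jk}\nu_k . \]
Since $p_{jk}\le\mu_j$, we have $(\nu_k-p_{jk})^2\ge(\nu_k-q_{jk})^2$. Summing gives $\sum p_{jk}^2\ge\sum q_{jk}^2$. So the factors involving $V_0$ contribute at most
\[ \sum p_{jk}(\mu_j-p_{jk})\le\sum q_{jk}(\mu_j-q_{jk}) \]
to the $\gamma$-weight. The factors involving $V_1^*$ are treated in the same way. This proves the first statement.

The group $T$ acts on $W$ by scalars, through the same character as on $\omega$. So every $G_0$-map $W^*\to\C[O(x)]$ has its image in weight $d$. By Lemmas \ref{top} and \ref{degree} there is a nonzero such map, and all of them have their images in degrees at most $d-N$. But $A(x)^{[d]}$ is concentrated in degrees at least $d$, by Lemma \ref{top}(b). \eop

\noindent{\bf Example.} For $g\ell(2|2)$ and $\mu=\nu=(2)$ we have $d=2$, $N=1$ and $\dim W=1$. So the regular orbit carries a function of degree one which is not the restriction of a polynomial.

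\section{Pure Orbits}

\subsection{The quiver.}\label{quiver}
In this section $x_1=0$. Thus $\nu=(1^n)$ and $d=nm_1$. Put $l=\mu_1$ and $e=r_1-r_2$, so that $e$ is the number of parts of $\mu$ equal to one.

Let $U_0=V$, and for $1\le i\le l$ let $U_i$ be a purely even space of dimension $m_i$. Note that $U_l=0$. The group $H=\prod_{i\ge1}GL(U_i)$ acts on the superspace
\[ R=\bigoplus_{i=1}^{l-1}\bigl(\Hom(U_i,U_{i-1})\oplus\Hom(U_{i-1},U_i)\bigr), \]
whose points we write as $(u_i,v_i)$. The odd part of $R$ is the self-dual $H$-module $R_1=\Hom(U_1,V_1)\oplus\Hom(V_1,U_1)$, of dimension $2d$. Let $Z\subset R$ be defined by the even equations
\begin{equation}\label{moment}
v_iu_i-u_{i+1}v_{i+1}=0,\qquad 1\le i\le l-1 .
\end{equation}
Setting the odd variables equal to zero gives the scheme $Z_0\subset R_0$ of Kraft and Procesi. Define $\pi:Z_0\to g\ell(V_0)$ by $\pi=u_1v_1$. We need the following results from [KP, Sections 3 and 5].
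\begin{itemize}
\item[(i)] The equations of $Z_0$ form a regular sequence, and $Z_0$ is a reduced and irreducible variety.
\item[(ii)] The map $\pi$ identifies $\C[Z_0]^H$ with $\C[\overline\cO_\mu]$, and this ring is Cohen--Macaulay. Over $\cO_\mu$ the map $\pi$ is a principal $H$-bundle.
\item[(iii)] If an orbit has codimension $c$ in $\overline\cO_\mu$, then its inverse image has codimension at least $c/2$ in $Z_0$.
\end{itemize}
For an $H$-module $U$, put $\mathcal M(U)=(\C[Z_0]\otimes U)^H$. By (i) and (ii), this is a torsion free $\C[\overline\cO_\mu]$-module of rank $\dim U$.

\begin{proposition}\label{model}
The map $u_1v_1:Z\to\g$ induces an isomorphism $A(x)\cong\C[Z]^H$. This algebra has a finite filtration by ideals whose factors are the modules $\mathcal M(\wedge^jR_1)$.
\end{proposition}
\pf Filter $\C[R]$ by the powers of the ideal generated by the odd variables. The leading forms of the equations (\ref{moment}) are the equations of $Z_0$. By (i) they form a regular sequence, so $\gr\C[Z]=\C[Z_0]\otimes\wedge R_1^*$. Since $H$ is reductive, taking invariants gives a filtration of $B=\C[Z]^H$ with the stated factors.

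Each graded piece of $\C[R]$ is an $H$-equivariant direct summand of a tensor power of $R^*$. So the first fundamental theorem for general linear groups applies as in the even case. It shows that $\C[R]^H$ is generated by the matrix entries of closed paths at the vertex $0$ and the traces of closed paths at the other vertices.

Put $y_0=u_1v_1$, and $y_i=v_iu_i$ for $i\ge1$. On $Z$ we have $y_i=u_{i+1}v_{i+1}$, and hence $u_iy_i=y_{i-1}u_i$ and $v_iy_{i-1}=y_iv_i$. It follows by induction on length that a closed path at the vertex $i$ is a power of $y_i$. For $i,k\ge1$ we have $\operatorname{tr}y_i^k=\operatorname{tr}y_{i+1}^k=\dots=0$. So $B$ is generated by the entries of $y_0$, that is, $\C[\g]\to B$ is surjective.

The kernel of this map is $G$-stable and vanishes at $x$, so it lies in $I(x)$. We obtain a surjection $B\to A(x)$. At the generic point of $\overline\cO_\mu$ both modules have length $2^{2d}$: for $B$ this follows from the filtration, and for $A(x)$ from Lemma \ref{orbit}. So the kernel of $B\to A(x)$ has smaller support. The factors of the filtration of $B$ are torsion free, so this kernel is zero. \eop

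\subsection{}
If $\cO_\tau\subset\overline\cO_\mu$, put $\delta_i=m_i-\operatorname{rank}z^i\ge0$ for $z\in\cO_\tau$. The dual partition of $\tau$ has parts $r_i+\delta_i-\delta_{i-1}$. So the usual formula for the dimension of an orbit gives
\begin{equation}\label{codim}
\operatorname{codim}\cO_\tau=2\sum_{i\ge1}\delta_i(r_i-r_{i+1})+\sum_{i\ge1}(\delta_i-\delta_{i-1})^2 .
\end{equation}

\begin{proposition}\label{layers}
Let $U=\wedge^jR_1$. Then $\mathcal M(U)$ satisfies $S_{e+1}$. If $n\le e+1$, it is maximal Cohen--Macaulay.
\end{proposition}
\pf Let $D\subset\overline\cO_\mu$ be the set of matrices of rank less than $m_1$. Outside $D$, the map $u_1$ identifies $U_1$ with the pullback of the vector bundle $z\mapsto zV_0$. The group $H$ acts on $U$ through $GL(U_1)$. Hence $\mathcal M(U)$ is locally free outside $D$, and so is Cohen--Macaulay there.

Orbits in $D$ have $\delta_1\ge1$, so by (\ref{codim}) they have codimension at least $2e+2$. By (iii), $\pi^{-1}(D)$ has codimension at least $e+1$ in the Cohen--Macaulay variety $Z_0$. Therefore
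\[ H^i_D(\mathcal M(U))=\bigl(H^i_{\pi^{-1}(D)}(\C[Z_0])\otimes U\bigr)^H=0\quad\mbox{for } i\le e . \]
This proves the first statement.

Now suppose that $n\le e+1$, and let $\mathfrak h$ be the Lie algebra of $H$. We apply Section \ref{vdb} to the modules $U\otimes\wedge^p\mathfrak h$. A point of $R_0$ at which all $u_i$ are injective and all $v_i$ are surjective is stable by the Hilbert--Mumford criterion. Indeed, if a cocharacter has a limit at this point, then the $u_i$ force all its weights to be $\ge0$ and the $v_i$ force them to be $\le0$, or conversely.

Write a coweight as $\lambda=(\lambda_{i,a})$ with $1\le a\le m_i$, and put $\lambda_{0,a}=0$ for $1\le a\le m$. The weights of $\wedge^p\mathfrak h$, and also $2\rho$, pair with $\lambda$ to give at most $\sum_{\alpha>0}|\langle\lambda,\alpha\rangle|$ in absolute value. The weights of $U$ give at most $n\sum_a|\lambda_{1,a}|$. So (\ref{critical}) will follow if
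\[ F(\lambda)=\sum_{i,a,b}|\lambda_{i-1,a}-\lambda_{i,b}|-2\sum_{i\ge1}\sum_{a<b}|\lambda_{i,a}-\lambda_{i,b}|-n\sum_a|\lambda_{1,a}| \]
is positive for $\lambda\ne0$.

For $t>0$ let $\lambda_t^\pm$ be the coweight whose entry is $1$ where $\pm\lambda_{i,a}>t$, and $0$ elsewhere. Then $F(\lambda)=\int_0^\infty(F(\lambda_t^+)+F(\lambda_t^-))\,dt$. So we may assume that all entries of $\lambda$ are $0$ or $1$. Let $\epsilon_i$ of them equal $1$ at the vertex $i$, with $\epsilon_0=\epsilon_l=0$. Since $m_{i-1}+m_{i+1}-2m_i=r_i-r_{i+1}$, we find
\[ F(\lambda)=\sum_{i=1}^{l-1}\epsilon_i(r_i-r_{i+1})+\sum_{i=1}^l(\epsilon_i-\epsilon_{i-1})^2-n\epsilon_1\ge(e-n)\epsilon_1+2\max_i\epsilon_i>0 . \]

Tensor the Koszul resolution of $\C[Z_0]$ with $U$ and take invariants. By what we have shown, this resolves $\mathcal M(U)$ by maximal Cohen--Macaulay $\C[R_0]^H$-modules, and the resolution has length $\dim H$. Since $\C[R_0]^H$ has dimension $\dim R_0-\dim H$, the depth of the graded module $\mathcal M(U)$ at the vertex is at least
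\[ \dim R_0-2\dim H=\dim Z_0-\dim H=\dim\cO_\mu . \]
Hence $\mathcal M(U)$ is maximal Cohen--Macaulay. \eop

\section{Normality and the Cohen--Macaulay Property}

\subsection{}
We first show that the bound on $n$ in Proposition \ref{layers} is sharp, using the functions of top weight.

\begin{lemma}\label{sharp}
If $x_1=0$ and $n\ge e+2$, then $X(x)$ does not satisfy $S_{e+2}$.
\end{lemma}
\pf Let $Y$ be the variety of pairs $(z,F)$, where $V_0=F_0\supset F_1\supset\dots\supset F_l=0$ is a flag with $\dim F_i=m_i$, and $zF_{i-1}\subset F_i$ for all $i$. This is the cotangent bundle of a flag variety, so its canonical bundle is trivial. The projection $p:Y\to\overline\cO_\mu$ is a semismall resolution [BM].

For $z\in\cO_\mu$ we have $F_1=zV_0$ and $[\g_+,z]=\Hom(V_1,F_1)$. So $\cL$ extends to the line bundle $(\det F_1)^{-n}$ on $Y$, which we also call $\cL$. The elements of $\wedge^d\g_+^*$ extend to sections which generate this bundle. By the relative Kawamata--Viehweg theorem, $R^ip_*\cL=0$ for $i>0$. By Lemma \ref{top},
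\[ A(x)^{[d]}\subseteq H^0(Y,\cL)\subseteq\C[O(x)]^{[d]} . \]

Suppose that $X(x)$ satisfies $S_{e+2}$. Then it is normal, so $H^0(Y,\cL)=A(x)^{[d]}$. This is a direct summand of $A(x)$, and so $p_*\cL$ satisfies $S_{e+2}$.

Let $j$ be the smallest part of $\mu$ greater than one. Form $\tau$ by replacing one such part by the two parts $j-1$ and $1$. Then $\delta_i=1$ for $1\le i<j$, and $\delta_i=0$ otherwise. Also $r_2=\dots=r_j$. So $\cO_\tau$ has codimension $2e+2$ by (\ref{codim}).

Take $z\in\cO_\tau$, and let $w$ generate a Jordan block of $z$ of size $j-1$. For $i\ge2$ put $F_i=z^iV_0+\C z^{i-1}w$. Then $\dim F_i=m_i$, $F_{i+1}\subset F_i$, $zF_i\subset F_{i+1}$ and $F_2\subset zV_0$. Any subspace $F_1$ of dimension $m_1$ with $zV_0\subset F_1\subset z^{-1}F_2$ completes this to a point of $p^{-1}(z)$. We have
\[ \dim zV_0=m_1-1,\qquad\dim z^{-1}F_2=m_2+r_1+1=m_1+e+1 . \]
So the choices of $F_1$ form a projective space $\mathbb P^{e+1}\subset p^{-1}(z)$, on which $\cL^{-1}$ has degree $-n$. Since $n\ge e+2$, we have $H^{e+1}(\mathbb P^{e+1},\cL^{-1})\ne0$. By semismallness $\dim p^{-1}(z)\le e+1$, so the stalk of $R^{e+1}p_*\cL^{-1}$ at $z$ maps onto this group. By equivariance $R^{e+1}p_*\cL^{-1}$ is nonzero at the generic point of $\cO_\tau$.

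Let $\Omega$ be the dualizing sheaf of $\overline\cO_\mu$. Grothendieck duality gives
\[ \mathcal Ext^{e+1}(p_*\cL,\Omega)\cong R^{e+1}p_*\cL^{-1} . \]
By local duality, the depth of $p_*\cL$ at the generic point of $\cO_\tau$ is at most $(2e+2)-(e+1)=e+1$. As $2e+2\ge e+2$, this contradicts $S_{e+2}$. \eop

\subsection{}
Interchanging $V_0$ and $V_1$ reduces the case $x_0=0$ to the case $x_1=0$. So the next result covers all nonzero nilpotent orbits.

\begin{theorem}\label{A}
(a) If $x$ is mixed, then $X(x)$ satisfies $S_1$ but not $S_2$.\\
(b) Suppose that $x_1=0$, and that $x_0$ has $e$ Jordan blocks of size one. If $n\le e+1$, then $X(x)$ is Cohen--Macaulay. If $n\ge e+2$, then $X(x)$ satisfies $S_{e+1}$ but not $S_{e+2}$.
\end{theorem}
\pf The condition $S_1$ always holds, since $A(x)\subseteq\C[O(x)]$. In case (a), Proposition \ref{hidden} shows that this inclusion is strict. In case (b), the depth of $A(x)$ at a prime is at least the least depth of the factors in Proposition \ref{model}. So (b) follows from Proposition \ref{layers} and Lemma \ref{sharp}. \eop

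\begin{corollary}
The closure $X(x)$ is normal if and only if, after interchanging $V_0$ and $V_1$ if necessary, $x_1=0$ and either $n\le1$ or $x_0$ has a Jordan block of size one.
\end{corollary}

For example, the minimal orbit of $g\ell(m)$, with $m\ge2$, gives a normal closure in $g\ell(m|n)$ if and only if $m\ge3$ or $n\le1$. It gives a Cohen--Macaulay closure if and only if $n<m$.

\section{Induced Modules and Primitive Ideals}

\subsection{}
Choose a decomposition $V=\bigoplus_iV^{(i)}$ with $\dim V^{(i)}=(r_i|s_i)$, and put $L=\prod_iGL(V^{(i)})$. Any ordering of the summands gives a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$, where $\mathfrak l$ is the Lie superalgebra of $L$. These are the good parabolics of [M, Section 4.3]. The orbit $\cO$ meets $\mathfrak n_0$, and we assume that $x\in\mathfrak n_0$. Let $\mathfrak n^-$ be the opposite nilradical.

We identify the center $\mathfrak z$ of $\mathfrak l$ with the space of characters of $\mathfrak l$, using the supertrace form. For $\lambda\in\mathfrak z$ put
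\[ M(\lambda)=U(\g)\otimes_{U(\mathfrak p)}\C_\lambda . \]
The annihilator of $M(\lambda)$ is primitive by [M, Section 5]. We call $c\in\mathfrak z$ {\it regular} if its eigenvalues $c_i$ on the spaces $V^{(i)}$ are distinct. In this case $A(c)=\C[G/L]$ by Lemma \ref{orbit}, and $G/L$ has the same superdimension as $O(x)$. Each simple $G_0$-module has finite multiplicity in $\C[G/L]$, by Lemma \ref{orbit}(a).

For all $\lambda$ and all regular $c$ we have
\begin{equation}\label{incl}
\gr\ann M(\lambda)\subseteq I(x),\qquad\gr I(c)\subseteq I(x).
\end{equation}
Indeed, both ideals on the left are $G$-stable, so it is enough to see that they vanish on $\mathfrak n_0$. The first lies in $S(\g)\mathfrak p$, which is the ideal of $\mathfrak n$. For the second, note that $c+\mathfrak n_0\subset G_0c$.

\subsection{}
Let $v_\lambda$ be the generator of $M(\lambda)$. Define $\phi_\lambda:U(\g)\to\C$ by $uv_\lambda\equiv\phi_\lambda(u)v_\lambda$ modulo $\mathfrak n^-M(\lambda)$. This functional is invariant under the adjoint action of $L$. So it defines a map of $G$-modules
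\[ \Phi_\lambda:U(\g)\longrightarrow\C[G/L], \]
which depends polynomially on $\lambda$.

\begin{lemma}\label{mult}
(a) We have $\ann M(\lambda)\subseteq\ker\Phi_\lambda$, with equality if $M(\lambda)$ is simple.\\
(b) For every $\lambda$, the multiplicity of a simple $G_0$-module in $U(\g)/\ann M(\lambda)$ is at most its multiplicity in $\C[G/L]$.\\
(c) If $E$ is a finite dimensional $G_0$-module with $\Hom_{G_0}(E,\C[G/L])\ne0$, then $\Hom_{G_0}(E,U(\g)/\ann M(\lambda))\ne0$ for all $\lambda$ in a dense open subset of $\mathfrak z$.
\end{lemma}
\pf (a) The kernel $K$ of $\Phi_\lambda$ is the largest $\operatorname{ad}\g$-stable subspace of $\ker\phi_\lambda$. This gives the inclusion. We have $U(\g)=\mathfrak n^-U(\g)+U(\mathfrak p)$ and $U(\mathfrak p)K=KU(\mathfrak p)$. Hence $\phi_\lambda$ vanishes on the two-sided ideal $U(\g)K$. So $KM(\lambda)=U(\g)Kv_\lambda$ is a proper submodule, and it is zero if $M(\lambda)$ is simple.

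(b) If $M(\lambda)$ is simple, this follows from (a). Now $M(\lambda)$ is simple outside a countable union of hypersurfaces in $\mathfrak z$. This is the usual argument with Shapovalov determinants: their leading terms are nonzero because the pairing $\lambda([\ ,\ ])$ between $\mathfrak n$ and $\mathfrak n^-$ is nondegenerate for regular $\lambda$.

All the $M(\lambda)$ can be realized on the space $U(\mathfrak n^-)$, with the action polynomial in $\lambda$. So the linear independence modulo $\ann M(\lambda)$ of finitely many maps from a given simple $G_0$-module to $U(\g)$ is an open condition on $\lambda$. If it holds for some $\lambda$, it holds for a $\lambda$ with $M(\lambda)$ simple. This proves (b).

(c) Fix a regular $c$. Since $\C[G/L]=A(c)$, there is a $G_0$-map $\psi:E\to S^D(\g)$, for some $D$, with nonzero image in $A(c)$. Let $\operatorname{sym}$ denote symmetrization. For $f\in S^D(\g)$, the polynomial $\lambda\mapsto\Phi_\lambda(\operatorname{sym}f)$ has degree at most $D$. Its term of degree $D$ is the pullback of $f$ along the orbit map of $\lambda$. Hence $\Phi_\lambda\circ\operatorname{sym}\circ\,\psi$ is a nonzero polynomial in $\lambda$, and (c) follows from (a). \eop

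\subsection{}
We can now determine when the theorems of Borho--Kraft and Borho--Brylinski hold.

\begin{theorem}\label{B}
Let $c\in\mathfrak z$ be regular. The following are equivalent.\\
(a) $x$ is pure.\\
(b) $\gr I(c)=I(x)$.\\
(c) $A(x)\cong\C[G/L]$ as $G_0$-modules.\\
(d) $\gr\ann M(\lambda)=I(x)$ for all $\lambda\in\mathfrak z$.\\
If $x$ is mixed, then $\gr\ann M(\lambda)\ne I(x)$ for all $\lambda$ in a dense open subset of $\mathfrak z$.
\end{theorem}
\pf (a) $\Rightarrow$ (b). We may assume that $x_1=0$. In Section \ref{quiver} take $U_i=\bigoplus_{j>i}V^{(j)}$. Let $Z_c\subset R$ be defined by
\[ v_iu_i-u_{i+1}v_{i+1}=c_{i+1}-c_i,\qquad 1\le i\le l-1 . \]
The map $u_1v_1+c_1$ induces a $G$-equivariant homomorphism $\theta:\C[\g]\to\C[Z_c]^H$. Taking $u_i$ to be the inclusion and $v_i=c-c_i$ gives a point of $Z_c$ lying over $c$. Hence $\ker\theta\subseteq I(c)$.

Filter $\C[Z_c]^H$ by giving the coordinates on $R$ degree $1/2$. Its associated graded algebra is a factor of $\C[Z]^H$. So by Proposition \ref{model} the map $\gr\theta$ is surjective, and its kernel contains $I(x)$. Surjectivity implies that $\ker\gr\theta=\gr\ker\theta$. Thus $I(x)\subseteq\gr I(c)$, and (\ref{incl}) gives equality.

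(b) $\Rightarrow$ (c). This holds because $G_0$ is reductive and $A(c)=\C[G/L]$.

(c) $\Rightarrow$ (d). By (\ref{incl}), the algebra $\gr(U(\g)/\ann M(\lambda))$ maps onto $A(x)$. By (c) and Lemma \ref{mult}(b), its multiplicities are at most those of $A(x)$. These are finite, so the map is an isomorphism.

Finally suppose that $x$ is mixed, and let $W$ be as in Section \ref{W}. The space $[\g_+,c]$ is the sum of the spaces $\Hom(V_1^{(j)},V_0^{(i)})$ with $i\ne j$. It has dimension $d$, and
\[ \chi_c=\prod_i(\det V_0^{(i)})^{n-s_i}(\det V_1^{(i)})^{-(m-r_i)} . \]
In the factor of $W$ indexed by $k$, take the exterior product of a basis of $\bigoplus_{i>\nu_k}V_0^{(i)}$. In the factor indexed by $j$, do the same for $\bigoplus_{i>\mu_j}(V_1^{(i)})^*$. This gives an eigenvector for $L_0$. The exponent of $\det V_0^{(i)}$ in its character is
\[ \sum_k(\nu_k-1)+|\{k:\nu_k<i\}|=n-s_i, \]
and the calculation for $V_1^{(i)}$ is similar. So $W^{\chi_c}\ne0$, and $\Hom_{G_0}(W^*,\C[G/L])\ne0$ by Lemma \ref{top}.

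On the other hand $\Hom_{G_0}(W^*,A(x))=0$ by Proposition \ref{hidden}. By Lemma \ref{mult}(c), $U(\g)/\ann M(\lambda)$ and $A(x)$ are not isomorphic as $G_0$-modules for $\lambda$ in a dense open set. This proves the last statement, and also that (d) implies (a). \eop

\subsection{}
For a mixed orbit, Theorem \ref{B} leaves open the possibility that some special ideal quantizes the closure. In general there is none.

\begin{theorem}\label{C}
Let $\g=g\ell(2|4)$, $\mu=(2)$ and $\nu=(2,2)$. There is no two-sided ideal $K$ of $U(\g)$ with $\gr K=I(x)$.
\end{theorem}
\pf Here $d=4$, $N=2$ and $\dim W=1$. By Proposition \ref{hidden} and Lemma \ref{degree}, $\cL$ has a nowhere vanishing section $\sigma$ of degree $2$ which is invariant under $SL(2)\times SL(4)$. By Lemma \ref{top}, $A(x)^{[d]}=J\sigma$, where $J$ is an ideal of
\[ \C[\cO]=\C[\overline\cO_{(2)}]\otimes\C[\overline\cO_{(2,2)}] \]
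generated in degree $2$ by the image of $\wedge^4\g_+^*$. Recall that both tensor factors are multiplicity free. The first has the simple $s\ell(2)$-module of spin $j$ in degree $j$. The second has the simple $s\ell(4)$-module of highest weight $(\beta_1,\beta_2,-\beta_2,-\beta_1)$ in degree $\beta_1+\beta_2$.

Choose a basis $e_1,e_2$ of $V_0$ with $x_0e_2=e_1$ and $x_0e_1=0$. Choose a basis $f_1,f_2,f_1',f_2'$ of $V_1^*$ with $f_k'x_1=f_k$. Then
\[ \omega=(e_1\otimes f_1)\wedge(e_1\otimes f_2)\wedge(e_1\otimes f_1'-e_2\otimes f_1)\wedge(e_1\otimes f_2'-e_2\otimes f_2). \]
Write $\omega=\omega_0+\omega_1+\omega_2$, where $e_2$ occurs $i$ times in each term of $\omega_i$. Each $\omega_i$ is nonzero and is killed by $x_0$, so it is a highest weight vector of spin $2-i$.

By the Cauchy formula, $\wedge^4\g_+$ is the sum of three simple $G_0$-modules, of spins $2$, $1$ and $0$. We have shown that $\omega$ has a nonzero component in each. Hence for $i=0,1,2$ the ideal $J$ contains, in degree $2$, the tensor product of the module of spin $2-i$ with a simple $s\ell(4)$-module $E_i$. This module $E_i$ occurs in degree $i$ of $\C[\overline\cO_{(2,2)}]$. Since $J$ vanishes in degrees less than $2$, the least spin occurring in $\Hom_{s\ell(4)}(E_i,J)$ is $2-i$.

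Suppose that $\gr K=I(x)$. Let $\mathcal B$ be the weight space for $T$ in $U(\g)/K$ with $\gr\mathcal B=J\sigma$. It is a $U(\g_0)$-bimodule, and is multiplicity free for the adjoint action. Any two nonzero subbimodules have a constituent in common, since their associated graded modules are nonzero ideals in a domain. Hence they have nonzero intersection.

Left and right multiplication by the Casimir element of $s\ell(2)$ commute with the adjoint action, so they are diagonalizable on $\mathcal B$. Their joint eigenspaces are subbimodules. So both operators are scalars.

Consequently the three spaces $\Hom_{s\ell(4)}(E_i,\mathcal B)$ are Harish-Chandra bimodules for $s\ell(2)$ with the same left and the same right central character. The $i$th has a simple subquotient whose least spin is $2-i$. We obtain three nonisomorphic simple Harish-Chandra bimodules with the same pair of central characters. But for $s\ell(2)$ there are at most two, by the classification in [BG]. This contradiction proves the theorem. \eop

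\begin{center}
{\large\bf References}
\end{center}
\begin{itemize}
\item[{[BG]}] J. N. Bernstein and S. I. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. 41 (1980), 245--285.
\item[{[BB]}] W. Borho and J.-L. Brylinski, Differential operators on homogeneous spaces I, Invent. Math. 69 (1982), 437--476.
\item[{[BK]}] W. Borho and H. Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, Comment. Math. Helv. 54 (1979), 61--104.
\item[{[BM]}] W. Borho and R. MacPherson, Partial resolutions of nilpotent varieties, Ast\'erisque 101--102 (1983), 23--74.
\item[{[CSYZ]}] I. Coman, M. Shim, M. Yamazaki and Y. Zhou, Chiralization of quiver varieties, arXiv:2606.23807.
\item[{[GW]}] D. Gaiotto and E. Witten, $S$-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory, Adv. Theor. Math. Phys. 13 (2009), 721--896.
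\item[{[KP]}] H. Kraft and C. Procesi, Closures of conjugacy classes of matrices are normal, Invent. Math. 53 (1979), 227--247.
\item[{[MT]}] A. Masuoka and Y. Takahashi, Geometric construction of quotients $G/H$ in supersymmetry, arXiv:1808.05753.
\item[{[MZ]}] A. Masuoka and A. N. Zubkov, Quotient sheaves of algebraic supergroups are superschemes, J. Algebra 348 (2011), 135--170.
\item[{[M]}] I. M. Musson, Lie superalgebras, Clifford algebras, induced modules and nilpotent orbits, arXiv:math/0402089.
\item[{[SV]}] \v S. \v Spenko and M. Van den Bergh, Non-commutative resolutions of quotient singularities for reductive groups, Invent. Math. 210 (2017), 3--67.
\item[{[V]}] M. Van den Bergh, Cohen--Macaulayness of modules of covariants, Invent. Math. 106 (1991), 389--409.
\item[{[X]}] H. Xiao, On deformation quantizations of symplectic supervarieties, arXiv:2407.19450.
\end{itemize}
\end{document}
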